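\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}

\def\cost{\mathit{cost}}
\def\OPT{\mathit{OPT}}

\title{Short Proofs for the Tree Search Problem\\ with Non-uniform Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
Searching in a tree generalizes binary search in a sorted list. One vertex of a
tree is hidden, and for a known price $c(e)$ we may learn on which side of the
edge $e$ it lies. The Tree Search Problem with non-uniform costs asks for a
strategy that finds the vertex at the least worst-case cost.

The problem is NP-hard. Cicalese, Keszegh, Lidick\'y, P\'alv\"olgyi and Valla
proved that it has a polynomial time $O(\log n/\log\log n)$-approximation
algorithm.

We give a short elementary proof of their theorem. The algorithm pretends that
the hidden vertex belongs to a small separator, searches the separator
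optimally, queries the edges at the vertex it has found, and repeats. In
addition, by an independent and somewhat longer argument, we obtain a polynomial
time $16$-approximation algorithm. The best previous ratio known to us is
$O(\sqrt{\log n})$.
\end{abstract}

\section{Introduction}

Binary search locates an element of a sorted list by repeatedly cutting the list
in two. The same task arises for hierarchical data, where the list becomes a
tree \cite{BenAsher}, and for tests whose prices differ from one position to
another. When both features are present, a cheap test may reveal little and a
balanced test may be expensive. This paper is about the resulting problem.

\smallskip
\noindent
{\sc The Tree Search Problem with non-uniform costs}

{\em Input}: A tree $T=(V,E)$ on $n$ vertices and a rational cost $c(e)\ge 0$
for each $e\in E$.

{\em Output}: A strategy of least worst-case total cost for finding an unknown
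vertex, the \emph{target}. A \emph{query} to the edge $e$ costs $c(e)$ and
tells which component of $T-e$ contains the target.

\smallskip

A strategy is described by a \emph{decision tree}, a rooted binary tree $D$
whose internal nodes are labelled by edges of $T$ and whose leaves are labelled
by vertices of $T$. The two children of a node correspond to the two answers, so
each target determines a path from the root to a leaf. Let $\cost(D)$ be the
largest total cost of the queries on a root-to-leaf path. For a nonempty set
$U\subseteq V$, we call $D$ a decision tree \emph{for $U$} if the path of every
$u\in U$ ends in a leaf labelled $u$. We put
$$
\OPT(U)=\min\{\cost(D): D \mbox{ is a decision tree for } U\},
\qquad \OPT=\OPT(V).
$$
Note that $U$ need not be connected, and that all edges of $T$ may be queried.

During a search, the \emph{candidates} are the vertices that agree with all
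answers so far. They form a subtree of $T$. A query to an edge outside this
subtree has a known answer, and we always skip it. With this convention, a
decision tree for $V$ has one leaf for each vertex and $n-1$ internal nodes, and
its cost is the cost of finding the worst target. We write $P_{u,v}$ for the
edge set of the path from $u$ to $v$. Logarithms are binary.

\smallskip
\noindent
{\bf Previous results and related work.}
With uniform costs the problem is also known as edge ranking \cite{Iyer}, and it
can be solved in linear time \cite{LamYue,Mozes}. For non-uniform costs,
Dereniowski \cite{Der06} proved NP-hardness and gave an
$O(\log n)$-approximation. Cicalese, Jacobs, Laber and Valentim \cite{CJLV}
lowered the ratio to $O(\log n/\log\log\log n)$. Cicalese, Keszegh, Lidick\'y,
P\'alv\"olgyi and Valla \cite{CKLPV} reached $4\log n/\log\log n$, and also
showed hardness on spiders.

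The algorithm of \cite{CKLPV} chooses $O(\log n)$ centroids, takes the subtree
they span, adds its branching vertices, and contracts its paths to get an
auxiliary tree. It searches the auxiliary tree by an exponential time algorithm.
It then searches the remaining spiders with the help of the exact algorithm for
paths from \cite{CJLV}, queries a star, and recurses. Dereniowski, Kosowski,
Uzna\'nski and Zou \cite{DKUZ} combined this outline with a quasi-polynomial
time approximation scheme and obtained the ratio $O(\sqrt{\log n})$, even for
the more general model of vertex queries. This is the best ratio listed in the
recent overview in \cite{Szy26}. A similar auxiliary tree is used by Szyfelbein
\cite{Szy25} for a restricted class of cost functions.

\smallskip
\noindent
{\bf Our Results.}
Our main purpose is a simple proof of the main theorem of \cite{CKLPV}. We state
it with the constant that our proof gives, which is never worse than the
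original one.

\begin{theorem}\label{thm:main}
The Tree Search Problem with non-uniform costs has a polynomial time
$O(\log n/\log\log n)$-approximation algorithm. For $n\ge4$ its ratio is at most
$2\lceil \log n/\log\log n\rceil$.
\end{theorem}

The proof is in Sections~\ref{sec:basic} and~\ref{sec:alg} and uses no outside
result. From \cite{CKLPV} we keep the plan of using a separator of logarithmic
size, an exponential time computation, a star, and recursion. The new step is to
run the exponential computation on the separator itself, \emph{as if the target
were known to belong to it}. This is an easier task than the original one, so it
costs at most $\OPT$. When the assumption is false, the answers still rule out
all separator vertices but one, and nothing more is needed. The spanned subtree,
its branching vertices, the auxiliary tree, the contraction lemma, and the
algorithms for paths and spiders all disappear.

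In Section~\ref{sec:const}, which is not needed for Theorem~\ref{thm:main}, we
show that a little more work removes the dependence on $n$.

\begin{theorem}\label{thm:const}
The Tree Search Problem with non-uniform costs has a polynomial time
$16$-approximation algorithm.
\end{theorem}

\noindent
{\bf More about applications.}
Read backwards, a decision tree for $V$ is a schedule for assembling a product
in parallel: vertices are parts, and the edge $e$ is a joining operation that
takes time $c(e)$. Both theorems therefore apply to the length of such
schedules. See \cite{CKLPV} for this and for applications to fault location.

\section{Basic lower and upper bounds}\label{sec:basic}

We need two lower bounds on $\OPT$. The first comes from the edges at a single
vertex.

\begin{lemma}\label{lem:star}
Fix a decision tree for $V$. For distinct $u,v\in V$, some edge of $P_{u,v}$ is
queried both for the target $u$ and for the target $v$. Consequently, the edges
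incident to any one vertex have total cost at most $\OPT$.
\end{lemma}

\begin{proof}
The two searches end in different leaves, and the edge queried at the node where
they part separates $u$ from $v$. If $u$ is a neighbor of $v$, this edge must be
$uv$. Hence the search for $v$ queries every edge at $v$.
\qed\end{proof}

The second comes from restricting the target to a subset. It can be computed by
the standard recurrence for identification problems (cf.\ \cite{Garey,CJLV}).

\begin{lemma}\label{lem:subset}
Let $\emptyset\ne X\subseteq V$. Then $\OPT(X)\le\OPT$, and an optimal decision
tree for $X$, with leaf labels in $X$, can be built in time $2^{|X|}$ times a
polynomial in the input size.
\end{lemma}

\begin{proof}
A decision tree for $V$ is also one for $X$, which gives the inequality. For
$U\subseteq X$ we have $\OPT(U)=0$ if $|U|=1$, and if $|U|\ge2$ then
$$
\OPT(U)=\min_e\Bigl(c(e)+\max\{\OPT(U'_e),\OPT(U''_e)\}\Bigr),
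$$
where $e$ ranges over the edges that split $U$ into two nonempty parts $U'_e$
and $U''_e$. Indeed, a first query that does not split $U$ can be dropped, and
after one that does, we need exactly a decision tree for each part. Evaluate the
recurrence for the subsets of $X$ in order of size, recording a best edge for
each.
\qed\end{proof}

\section{The Algorithm}\label{sec:alg}

Assume $n\ge4$, since smaller instances can be solved by exhaustive search. Fix
$t=\lceil\log n\rceil\ge2$ for the whole search. The algorithm works in rounds.
Each round costs at most $2\,\OPT$, and either finds the target or divides the
number of candidates by at least $t$. Let $H$ be the subtree of candidates at
the start of a round, and let $m\ge2$ be its number of vertices.

\smallskip
\noindent
{\bf The set $X$.}
We start with a folklore separator.

\begin{lemma}\label{lem:sep}
In polynomial time one can find $X\subseteq V(H)$ with $1\le|X|<t$ such that
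every component of $H-X$ has at most $m/t$ vertices.
\end{lemma}

\begin{proof}
Root $H$. While more than $m/t$ vertices remain, take a deepest vertex whose
remaining subtree has more than $m/t$ vertices, put it into $X$, and delete this
subtree. There is at least one step. There are fewer than $t$, as each deletes
more than $m/t$ vertices. A component of $H-X$ is either what is left at the
end, or the remaining subtree of a child of a chosen vertex. In both cases it
has at most $m/t$ vertices.
\qed\end{proof}

\noindent
{\bf The queries of a round.}
Follow an optimal decision tree $D_X$ for $X$, using the answers of the true
target, which may well lie outside $X$. This leads to a leaf with some label
$v\in X$. Then query the edges incident to $v$. The whole strategy is shown in
Algorithm~\ref{alg}.

\begin{algorithm}[ht]
\caption{Searching through separators}\label{alg}
\begin{algorithmic}[1]
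\While{the subtree $H$ of candidates has more than one vertex}
  \State find $X\subseteq V(H)$ by Lemma~\ref{lem:sep} and $D_X$ by
         Lemma~\ref{lem:subset}
  \State follow $D_X$ down to a leaf, and let $v$ be its label\label{line:dx}
  \State query the edges incident to $v$\label{line:star}
\EndWhile
\State \Return the only candidate
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:round}
A round costs at most $2\,\OPT$ and leaves at most $\max\{1,m/t\}$ candidates.
\end{lemma}

\begin{proof}
Line~\ref{line:dx} costs at most $\OPT$ by Lemma~\ref{lem:subset}, and
line~\ref{line:star} costs at most $\OPT$ by Lemma~\ref{lem:star}.

A vertex $u\in X\setminus\{v\}$ would have led to a leaf labelled $u$, so it is
not a candidate after line~\ref{line:dx}. After line~\ref{line:star}, either $v$
is the only candidate or $v$ is not a candidate. In the second case the
candidates form a subtree of $H$ that avoids $X$, so there are at most $m/t$ of
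them.
\qed\end{proof}

\noindent
{\bf The approximation guarantee and the running time.}
By Lemma~\ref{lem:round}, the target is known after at most
$\lceil\log n/\log t\rceil\le\lceil\log n/\log\log n\rceil$ rounds, each of cost
at most $2\,\OPT$. Since $|X|\le t-1<\log n$, we have $2^{|X|}<n$, so each round
is prepared in polynomial time. The complete decision tree contains at most
$n-1$ rounds, because they start at distinct internal nodes. This proves
Theorem~\ref{thm:main}.\qed

\section{Tree search with non-uniform costs has a constant factor
approximation}\label{sec:const}

In this section we prove Theorem~\ref{thm:const} by rounding a linear program.
The program is of the kind used for hub labelings \cite{CHKZ,Ang}. We take the
idea of applying it to worst-case tree search from Szyfelbein \cite{Szy26}, who
obtains a $2$-approximation for vertex queries whose cost depends on the target
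and is monotone along every path leaving it. The costs considered here have no
such monotonicity, and we round in a different way. The summation over pairs in
(\ref{eq:pair}) resembles a familiar argument in single machine scheduling
\cite{HSSW}.

We use two classical results \cite{Schrijver}. The first is that linear programs
can be solved in polynomial time. The second is the max-flow min-cut theorem, in
the following form. Let $a$ be a vertex of a tree and $U$ a set of other
vertices. The least cost of an edge set meeting every $P_{a,u}$, $u\in U$,
equals the largest value of $\sum_{u\in U}f(u)$ over all $f\ge0$ that satisfy
$\sum_{u:\,e\in P_{a,u}}f(u)\le c(e)$ for every edge $e$. A cheapest such edge
set can be found in polynomial time.

\smallskip
\noindent
{\bf The relaxation.}
Take a variable $y_{u,e}\ge0$ for each vertex $u$ and edge $e$. For
$Q\subseteq E$ write
$$
y_u(Q)=\sum_{e\in Q}y_{u,e},\qquad \lambda_u(Q)=\sum_{e\in Q}c(e)\,y_{u,e}.
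$$
We minimize $\max_u\lambda_u(E)$ subject to
\begin{equation}\label{eq:lp}
\sum_{e\in P_{u,v}}\min\{y_{u,e},y_{v,e}\}\ge1
\qquad\mbox{for all distinct } u,v\in V.
\end{equation}
With one extra variable for the maximum and one for each minimum, this is a
linear program of polynomial size. Given an optimal decision tree for $V$, set
$y_{u,e}=1$ if $e$ is queried for the target $u$, and $y_{u,e}=0$ otherwise.
This is feasible by Lemma~\ref{lem:star}, so the program has value at most
$\OPT$. Fix an optimal solution $y$.

For a subtree $H$, abbreviate $\lambda_u(E(H))$ to $\lambda_u(H)$ and define
$$
\alpha(H)=\max_{u\in V(H)}\lambda_u(H),\qquad
\beta(H)=\min_{w\in V(H)}\ \max_{B\mbox{\scriptsize\ component of }H-w}\alpha(B).
$$
For a single vertex both values are $0$. Passing to a subtree cannot increase
$\alpha$, and therefore $0\le\beta(H)\le\alpha(H)\le\OPT$. We use $\alpha+\beta$
as a potential.

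\begin{proposition}\label{prop:cut}
Let $H$ be a subtree with at least two vertices. In polynomial time one can find
a nonempty set $C\subseteq E(H)$ of cost at most $8(\alpha(H)-\beta(H))$ such
that every component $H'$ of $H-C$ satisfies
$\alpha(H')+\beta(H')\le2\beta(H)$.
\end{proposition}

\begin{proof}
Write $\alpha=\alpha(H)$, $\beta=\beta(H)$ and $\delta=2(\alpha-\beta)$. For an
ordered pair $(a,b)$ of adjacent vertices of $H$, let $H_{ab}$ be the component
of $H-a$ containing $b$, and let $E_{ab}=E(H_{ab})\cup\{ab\}$. Call a vertex $u$
of $H_{ab}$ \emph{critical for $(a,b)$} if
$\lambda_u(H_{ab})\ge\alpha-\delta=2\beta-\alpha$. The sets $E(H_{ab})$ and
$E_{ba}$ partition $E(H)$, and $\lambda_u(H)\le\alpha$. Hence
\begin{equation}\label{eq:out}
\lambda_u(E_{ba})\le\delta\qquad\mbox{if $u$ is critical for $(a,b)$.}
\end{equation}

Let $C_{ab}\subseteq E_{ab}$ be a cheapest set that meets $P_{a,u}$ for every
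$u$ critical for $(a,b)$, and let $F_{ab}$ be its cost. Clearly
$F_{ab}\le c(ab)$. The max-flow min-cut theorem gives weights $f_{ab}(u)\ge0$ on
these critical vertices, with sum $F_{ab}$, such that the paths $P_{a,u}$
through an edge $e$ have total weight at most $c(e)$. So for every vertex $v$,
\begin{equation}\label{eq:flow}
\sum_u f_{ab}(u)\,y_v(P_{a,u})\le\lambda_v(E_{ab}).
\end{equation}

Now suppose that either $(a',b')=(b,a)$, or $a'=a$ and $b'$ is a neighbor of $a$
other than $b$. If $u$ lies in $H_{ab}$ and $v$ in $H_{a'b'}$, then $u\ne v$ and
$P_{u,v}=P_{a,u}\cup P_{a',v}$. Thus (\ref{eq:lp}) implies
$1\le y_v(P_{a,u})+y_u(P_{a',v})$. Multiply by $f_{ab}(u)f_{a'b'}(v)$, sum over
the critical $u$ and $v$, and apply (\ref{eq:flow}) to get
\begin{equation}\label{eq:pair}
F_{ab}F_{a'b'}\le\sum_v f_{a'b'}(v)\,\lambda_v(E_{ab})
                 +\sum_u f_{ab}(u)\,\lambda_u(E_{a'b'}).
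\end{equation}

\smallskip
\noindent
\emph{The choice of $C$.}
For $(a',b')=(b,a)$, inequalities (\ref{eq:pair}) and (\ref{eq:out}) give
$F_{ab}F_{ba}\le\delta(F_{ab}+F_{ba})$. Hence $F_{ab}$ and $F_{ba}$ cannot both
exceed $2\delta$. Start at a vertex $w_0$ that attains the minimum in the
definition of $\beta(H)$. As long as the current vertex $a$ has a neighbor $b$
with $F_{ab}>2\delta$, move to $b$. This walk never steps back, so it stops at a
vertex $w$ with $F_{wb}\le2\delta$ for all neighbors $b$. Let $C$ be the union
of the sets $C_{wb}$.

Each edge of the walk costs more than $2\delta$, so it belongs to no $C_{wb}$.
Therefore $w_0$ and $w$ lie in the same component of $H-C$. Also, by the
definition of $\beta$, some neighbor $b$ of $w$ has
$\alpha(H_{wb})\ge\beta\ge2\beta-\alpha$. Some vertex is then critical for
$(w,b)$, so $C\ne\emptyset$.

\smallskip
\noindent
\emph{The cost of $C$.}
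The cost is $F=\sum_bF_{wb}$. For a fixed neighbor $b$ of $w$, the sets
$E_{wb'}$ with $b'\ne b$ are disjoint subsets of $E_{bw}$. By (\ref{eq:out}),
every $u$ critical for $(w,b)$ thus has
$\sum_{b'\ne b}\lambda_u(E_{wb'})\le\delta$. Summing (\ref{eq:pair}) with
$a=a'=w$ over all ordered pairs of distinct neighbors $b,b'$ gives
$$
F^2-\sum_bF_{wb}^2\le2\delta F.
$$
Since every $F_{wb}\le2\delta$, we have $\sum_bF_{wb}^2\le2\delta F$. Hence
$F\le4\delta=8(\alpha-\beta)$.

\smallskip
\noindent
\emph{The components of $H-C$.}
A component $H'$ that avoids $w_0$ is contained in a component of $H-w_0$, so
$\beta(H')\le\alpha(H')\le\beta$, as required. It remains to consider the
component $H'$ containing $w_0$ and $w$. If it is a single vertex, its potential
is $0$. Otherwise, each component of $H'-w$ lies in some $H_{wb}$, and by the
choice of $C_{wb}$ it contains no vertex critical for $(w,b)$. It follows that
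$\beta(H')\le2\beta-\alpha$. Adding $\alpha(H')\le\alpha$ completes the proof.
\qed\end{proof}

\noindent
{\bf The strategy and its guarantee.}
While the subtree $H$ of candidates has more than one vertex, query the edges of
the set $C$ given by Proposition~\ref{prop:cut}. The new subtree of candidates
is a component of $H-C$, and it is smaller than $H$ because $C\ne\emptyset$. The
potential drops from $\alpha(H)+\beta(H)$ to at most $2\beta(H)$, so the cost of
the step is at most $8$ times the drop. The potential is never negative, so the
total cost for any target is at most
$$
8\bigl(\alpha(T)+\beta(T)\bigr)\le16\,\OPT.
$$
To build the complete decision tree we solve one linear program and apply
Proposition~\ref{prop:cut} at most $n-1$ times. This proves
Theorem~\ref{thm:const}.\qed

\begin{thebibliography}{99}

\bibitem{Ang}
H. Angelidakis.
{\em Shortest path queries, graph partitioning and covering problems in worst
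and beyond worst case settings}.
PhD thesis, Toyota Technological Institute at Chicago, 2018.

\bibitem{BenAsher}
Y. Ben-Asher, E. Farchi, and I. Newman.
Optimal search in trees.
{\em SIAM Journal on Computing}, 28(6):2090--2102, 1999.

\bibitem{CJLV}
F. Cicalese, T. Jacobs, E. Laber, and C. Valentim.
The binary identification problem for weighted trees.
{\em Theoretical Computer Science}, 459:100--112, 2012.

\bibitem{CKLPV}
F. Cicalese, B. Keszegh, B. Lidick\'y, D. P\'alv\"olgyi, and T. Valla.
On the tree search problem with non-uniform costs.
{\em Theoretical Computer Science}, 647:22--32, 2016. arXiv:1404.4504.

\bibitem{CHKZ}
E. Cohen, E. Halperin, H. Kaplan, and U. Zwick.
Reachability and distance queries via 2-hop labels.
{\em SIAM Journal on Computing}, 32(5):1338--1355, 2003.

\bibitem{Der06}
D. Dereniowski.
Edge ranking of weighted trees.
{\em Discrete Applied Mathematics}, 154:1198--1209, 2006.

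\bibitem{DKUZ}
D. Dereniowski, A. Kosowski, P. Uzna\'nski, and M. Zou.
Approximation strategies for generalized binary search in weighted trees.
In {\em ICALP 2017}, LIPIcs 80, 84:1--84:14, 2017. arXiv:1702.08207.

\bibitem{Garey}
M.R. Garey.
Optimal binary identification procedures.
{\em SIAM Journal on Applied Mathematics}, 23(2):173--186, 1972.

\bibitem{HSSW}
L.A. Hall, A.S. Schulz, D.B. Shmoys, and J. Wein.
Scheduling to minimize average completion time: off-line and on-line
approximation algorithms.
{\em Mathematics of Operations Research}, 22(3):513--544, 1997.

\bibitem{Iyer}
A.V. Iyer, H.D. Ratliff, and G. Vijayan.
On an edge ranking problem of trees and graphs.
{\em Discrete Applied Mathematics}, 30(1):43--52, 1991.

\bibitem{LamYue}
T.W. Lam and F.L. Yue.
Optimal edge ranking of trees in linear time.
In {\em SODA 1998}, pp. 436--445.

\bibitem{Mozes}
S. Mozes, K. Onak, and O. Weimann.
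Finding an optimal tree searching strategy in linear time.
In {\em SODA 2008}, pp. 1096--1105.

\bibitem{Schrijver}
A. Schrijver.
{\em Combinatorial Optimization: Polyhedra and Efficiency}.
Springer, 2003.

\bibitem{Szy25}
M. Szyfelbein.
Searching in trees with $k$-up-modular cost functions.
arXiv:2504.17887, 2025.

\bibitem{Szy26}
M. Szyfelbein.
Average case graph searching in non-uniform cost models.
arXiv:2603.17916, 2026.

\end{thebibliography}

\end{document}
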